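# 2PRR amplitudes in four dimensions: existence, unitarity and the exact Regge limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-particle-recursively-reducible (2PRR) amplitudes are crossing-symmetric scalar amplitudes generated by two-particle unitarity from a single coupling $c_0$. So far they have been obtained only numerically. We prove that they exist and are locally unique for small $c_0>0$, with no cutoff on energy or spin. Their double spectral density is positive, and every partial wave satisfies elastic and inelastic unitarity. One explicit function, built from Bessel functions of order $1/6$, describes them uniformly in the physical region. At fixed momentum transfer the amplitude does not approach the nonzero constant suggested by numerical fits. It vanishes as $(\log s)^{-1/3}$, with a coefficient that we determine exactly in terms of the $S$-wave phase. Finally, we show that the same high-energy laws hold at any coupling for solutions that obey stated a priori conditions.

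## 1 Introduction

In this paper we give an analytic solution, at weak coupling and all energies, of the model of $2\to2$ scattering studied numerically by Gümüş, Leflot, Tourkine and Zhiboedov [1], following [2].

**The model.** Consider identical scalars of unit mass. The amplitude $T(s,t)$ obeys a once-subtracted Mandelstam representation, with
$$
T(\tfrac43,\tfrac43)=c_0,\qquad \rho(s,t)=\rho_{\rm el}(s,t)+\rho_{\rm el}(t,s).
$$
The Mandelstam equation [3] determines $\rho_{\rm el}$ at all energies. The single spectral density follows from $S$-wave unitarity, with the inelasticity generated by $\rho_{\rm el}(t,s)$. There is no multi-particle input. As in [1], we take these integral equations as the definition of the 2PRR amplitudes.

**Solving the model.** Since $c_0\log s$ is unbounded, a small coupling does not by itself control the iteration of these equations. We proceed in two steps. First we iterate the inverse running coupling, which gives a contraction in a space that allows power growth in the Regge limit. Then we compare the fixed point with an exactly solvable convolution equation, by induction on the energy.

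### 1.1 Main results

Let $\beta(s)=\sqrt{1-4/s}$ and
$$
L=\frac{32\pi^2}{3c_0},\qquad \langle x\rangle=\max(4,|x|),\qquad \tau_x=L+\log\frac{\langle x\rangle}{4}.
$$
The solution is expressed through
$$
\Phi(X)=\frac{3\sqrt3}{2}\int_0^\infty\frac{d\lambda}{\lambda}\,\frac{e^{-2\lambda(X-1)}}{N(\lambda)},\qquad N=K_{1/6}^2+\pi^2I_{1/6}I_{-1/6}. \tag{1.1}
$$
This function satisfies
$$
\Phi(1)=1,\qquad \Phi'(1)=-\tfrac23,\qquad \Phi(X)\sim\frac{2\sqrt3\,\pi}{\Gamma(1/3)^3}\,X^{-1/3}\quad(X\to\infty). \tag{1.2}
$$
We work in classes $\mathcal B_R$ of Hölder continuous spectral data, defined in Section 2.2. They allow constant Regge asymptotics, and even growth almost as fast as $s^{1/4}$.

**Theorem 1.** *Fix $0<\delta<1$ and a sufficiently large $R$. There is $c_*>0$ such that for $0<c_0<c_*$ the class $\mathcal B_R$ contains exactly one 2PRR amplitude. It has the following properties.*

- **Unitarity and particle production.** $\rho_{\rm el}(s,t)>0$ everywhere above the Landau curve $t=16s/(s-4)$. For every even $J$, $|S_J|=1$ for $4\le s\le16$ and $|S_J|<1$ for $s>16$. As $s\to\infty$,
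$$
1-|S_J(s)|^2\sim\frac{32\pi^2}{81\log^4s}\int_1^\infty Q_J(z)Q_0(z)\,dz. \tag{1.3}
$$

- **No subtractions.** $T$ obeys the unsubtracted Mandelstam representation, with no single spectral density. The Froissart–Gribov formula holds at $J=0$, and
$$
c_0=\frac3{\pi^2}\iint\frac{\rho(s,t)\,ds\,dt}{(s-\frac43)(t-\frac43)}. \tag{1.4}
$$

- **The amplitude at all energies and angles.** Uniformly in $c_0$ and in the physical region with $|t|\le|u|$,
$$
T(s,t)=\frac{32\pi^2}{3\tau_t}\,\Phi\Big(\frac{\tau_s}{\tau_t}\Big)\big[1+O(\tau_t^{-\delta})\big], \tag{1.5}
$$
$$
{\rm Im}\,T(s,t)=-\frac{16\pi^3\beta(s)}{3\tau_t^2}\,\Phi'\Big(\frac{\tau_s}{\tau_t}\Big)\big[1+O(\tau_t^{-\delta})\big]. \tag{1.6}
$$
In particular $T\sim32\pi^2/(3\log s)$ at fixed angle, and $\sigma_{\rm tot}\asymp s^{-1}(\log s)^{-4/3}$.

- **Exact Regge limit.** For fixed $t\le0$,
$$
\lim_{s\to\infty}(\log s)^{1/3}\,T(s,t)=\frac{64\pi^3}{\sqrt3\,\Gamma(1/3)^3}\;\Omega(t). \tag{1.7}
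$$
Here $\Omega$ is the Omnès function of the phase $\arg S_0$, normalized by $\Omega(t)\sim(\log|t|)^{-2/3}$ as $t\to-\infty$.

The second result does not require weak coupling.

**Theorem 2.** *Consider a 2PRR amplitude with any $c_0>0$ that lies in some $\mathcal B_R$, and whose $S$-wave satisfies $f_0(s)\log s\not\to0$.*

*(a) At fixed angle $T\sim32\pi^2/(3\log s)$, and (1.3) holds.*

*(b) Suppose that its absorptive part obeys the upper bound (4.9). Then (1.6) holds. If also $|S_J|\le1$ for all $J$, then ${\rm Im}\,T(s,0)\asymp(\log s)^{-4/3}$.*

*(c) Assume (4.9), and let $\tilde S_0$ be the Froissart–Gribov continuation of $S_J$ to $J=0$. If the closed curve $S_0(s)+\tilde S_0(s)$ neither meets nor encircles the origin, then (1.4), (1.5) and (1.7) hold.*

We do not compute $c_*$, so Theorem 1 does not certify the whole range $c_0\lesssim44\pi$ reached numerically in [1]. At such couplings we have only the conditional Theorem 2.

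**Plan of the paper.**

- Section 2 sets up the equations and states three lemmas.
- Section 3 proves existence and uniqueness.
- Section 4 derives the properties of the solution and proves Theorem 2.
- Section 5 lists open questions.

The appendices prove the lemmas.

### 1.2 Comparison to existing literature

Atkinson and Kupsch proved the existence of crossing-symmetric unitary amplitudes by fixed-point methods in Hölder spaces [4, 5], and our general framework is theirs. In those constructions, as reviewed in [5], the Mandelstam equation is cut off above the elastic strip and a prescribed inelastic input drives the solution. The 2PRR equations have neither feature.

Ref. [2] solved the 2PRR equations by numerical iteration. It also proved existence for a toy model with $\rho(s,t)=0$ in dimensions $3<d<4$. For the four-dimensional toy model, the law ${\rm Im}f_0\sim2\pi^2/(9\log^2s)$ and a sum rule for $c_0$ appear in [2, 6].

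Ref. [1] imposed unitarity up to $s=10^{16}$ and left the analytic Regge limit as an open problem. Its fits at $c_0=40\pi$ compare with our asymptotics as follows.

| | Fits in [1] | This paper |
|---|---|---|
| $T$ at fixed $t$ | nonzero constant ($J=0$ pole) | $(\log s)^{-1/3}$ |
| ${\rm Im}\,T(s,0)$ | $(\log s)^{-9/4}$ | $(\log s)^{-4/3}$ |
| $T$ at fixed angle | $63/\log s$ | $32\pi^2/(3\log s)$ |

Under the hypotheses of Theorem 2, these fits cannot be the true asymptotics. Note that $(\log s)^{-1/3}$ drops by only about $20\%$ between $s=10^8$ and $s=10^{16}$, so it is hard to distinguish from a constant. Slow logarithmic decay has also been seen numerically in extremal bootstrap amplitudes [7].

Several ideas used below are old. The fixed-angle coefficient is that of the one-loop running coupling, known from parquet summation and from $\phi^4$ theory at negative coupling [8]. Fixed singularities in the $J$-plane of renormalizable scalar theories were studied in [9]. Riccati equations for $t$-channel partial waves are familiar from infrared evolution equations [10]. We are not aware of an earlier derivation of (1.5)–(1.7).

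## 2 The Atkinson–Mandelstam bootstrap

### 2.1 Unitarity equations

Let $T_s$ be the $s$-channel absorptive part. We use the normalizations
$$
G=\frac{T}{32\pi^2},\qquad h=\frac{f_0}{2\pi},\qquad A(s,t)=\frac{T_s(s,t)}{32\pi^3},\qquad r=\frac{\rho_{\rm el}}{32\pi^4}.
$$
Then $h$ is the angular average of $G$, and $S_0=1+2\pi i\beta h$. Arguments on a cut carry $+i0$. Spectral integrals run from $4$ to $\infty$ unless stated otherwise. With $s_0=4/3$, put
$$
K(t',x)=\frac1{t'-x}-\frac1{t'-s_0},\qquad \ell(s,t')=\frac2{s-4}\log\Big(1+\frac{s-4}{t'}\Big).
$$
The function $\ell$ is the angular average of $\frac1{t'-t}+\frac1{t'-u}$. In terms of $z=1+2t/(s-4)$, we have $\ell(s,t)\,dt=2Q_0(z)\,dz$.

**Mandelstam equation.** Let $z_i=z(t_i)$ and $z_\pm=z_1z_2\pm\sqrt{(z_1^2-1)(z_2^2-1)}$. The equation reads
$$
\begin{aligned}
r(s,t)&=2\beta(s)\iint_{z>z_+}\frac{dz_1\,dz_2\;A(t_1,s)\overline{A(t_2,s)}}{\sqrt{(z-z_+)(z-z_-)}}\\
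&=4\beta(s)\,w\iint_{D>0}\frac{dx_1\,dx_2}{\sqrt D}\,A(t_1,s)\overline{A(t_2,s)},
\end{aligned}\tag{2.1}
$$
where
$$
t_i=tx_i\ge4,\qquad w=\frac t{s-4},\qquad D=(1-x_1-x_2)_+^2-4(1+w)x_1x_2 .
$$
The domain is nonempty exactly when $t>16s/(s-4)$. On it, $\sqrt{t_i}<\sqrt t-2$.

**Mandelstam representation.** Let $x,y$ run over $s,t,u$. The once-subtracted representation can be written as
$$
G=\frac1{3L}+\sum_x\int e(s')K(s',x)\,ds'+\sum_{x\ne y}\iint\frac{r(s',t')}{s'-x}K(t',y)\,ds'dt'. \tag{2.2}
$$
Substituting $\frac1{s'-x}=K(s',x)+\frac1{s'-s_0}$ gives the form used in [1], with single spectral density
$$
\rho(s)=32\pi^3\Big[e(s)+2\int \frac{r(s',s)\,ds'}{s'-s_0}\Big].
$$

**Spin-0 unitarity.** The 2PRR condition is $1-|S_0|^2=4\pi^2\beta\int r(t',s)\ell(s,t')\,dt'$. Taking the imaginary part of (2.2) and averaging over angles, we find that it is equivalent to
$$
e(s)=\beta|h|^2+\int r(s,t')\Big[\frac2{t'-s_0}-\ell(s,t')\Big]dt'. \tag{2.3}
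$$
The absorptive part is then
$$
\begin{aligned}
A(s,t)=\beta|h|^2&+\int r(s,t')\Big[\frac1{t'-t}+\frac1{t'-u}-\ell(s,t')\Big]dt'\\
&+\int r(t',s)\Big[\frac1{t'-t}+\frac1{t'-u}\Big]dt'.
\end{aligned}\tag{2.4}
$$

> **Definition (2PRR equations).** A solution is a pair $(h,r)$ such that (2.1) holds with $A$ given by (2.4), and $h$ is the angular average of the function $G$ given by (2.2) and (2.3).

We will use the standard identity (see [11])
$$
\int_{z_+}^\infty\frac{Q_J(z)\,dz}{\sqrt{(z-z_+)(z-z_-)}}=Q_J(z_1)Q_J(z_2). \tag{2.5}
$$
Together with the Froissart–Gribov formula, it gives for even $J\ge2$
$$
1-|S_J(s)|^2=8\pi^2\beta(s)\int Q_J(z)\,r(t(z),s)\,dz. \tag{2.6}
$$
For $J=0$ this is the condition just imposed.

### 2.2 Space of solutions

Let $|f|_s$ be the supremum plus the Hölder seminorm of exponent $1/4$, in the variable $\log(s'-4)$, on the window $|\log\frac{s'-4}{s-4}|\le1$. For functions of two variables, set $|r|_{s,t}=|r(\cdot,t)|_s+|r(s,\cdot)|_t$. Define
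$$
W(y)=\begin{cases}e^{y/4}(1+y)^{-2},&y\ge0,\\ e^{y/2},&y\le0,\end{cases}
$$
$$
\|f\|_p=\sup_s\tau_s^p|f|_s,\qquad
\|r\|=\sup_{s,t}\frac{\tau_s^4\,|r|_{s,t}}{\beta(s)W(\tau_t-\tau_s)} .
$$
The class $\mathcal B_R$ consists of the pairs with $\|h\|_1\le R$ and $\|r\|\le R$, where $r$ is real and vanishes below the Landau curve.

Until Section 4.5 we take $L\ge1$, and constants in $\lesssim$, $\asymp$ and $O$ are independent of $L$. We repeatedly use $\tau_x/\tau_y\le1+|\tau_x-\tau_y|$ and the elementary bounds
$$
W(y+d)\lesssim e^{|d|/2}W(y),\qquad \sup_{y'\le y}W(y')+\int_{-\infty}^yW\lesssim W(y),
$$
$$
\int_0^yW(y')W(y-y')\,dy'\lesssim W(y)\quad(y\ge0).
$$

### 2.3 Collected estimates

The first lemma says that a dispersion integral is a logarithmic integral plus a local remainder.

**Lemma 1.** *Let $|f|_{t'}\le\beta(t')^{1/2}\omega(\tau_{t'})$, where $\omega(\tau')\lesssim e^{3|\tau'-\tau|/4}\omega(\tau)$. Define*
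$$
\mathcal Rf(x)=\int f(t')\Big[\frac1{t'-x}-\frac{\Theta(t'-\langle x\rangle)}{t'}\Big]dt' .
$$
*Then $|\mathcal Rf(x)|\lesssim\omega(\tau_x)$ in the cut plane, and $|\mathcal Rf|_x\lesssim\omega(\tau_x)$ on the cut. For $x\le0$ the bound requires only $|f|\le\omega$, and it also holds for $\langle x\rangle\,\partial_x\mathcal Rf$.*

By the last sentence, a dispersion integral at a negative argument can be taken inside a Hölder norm in another variable. In all double integrals below, at most one argument lies on a cut.

The second lemma solves the leading-logarithmic form of (2.1) and (2.4). For $\xi\ge\eta>0$ put
$$
a(\xi,\eta)=-\frac{\Phi'(\xi/\eta)}{6\eta^2},\qquad b(\xi,\eta)=-\partial_\eta a(\xi,\eta).
$$

**Lemma 2.** *Eq. (1.2) holds, and*
$$
a(\xi,\xi)=\frac1{9\xi^2},\qquad b(\xi,\eta)=2\int_\eta^\xi a(\xi',\eta)\,a(\xi+\eta-\xi',\eta)\,d\xi'. \tag{2.7}
$$
*Moreover $a\asymp\eta^{-2/3}\xi^{-4/3}$, $|\partial_\xi a|\lesssim a/\xi$ and $|\partial_\xi b|\lesssim a/(\xi\eta)$. The ratio $\eta b/a$ tends to $2/3$ as $\xi/\eta\to\infty$. There is a constant $\theta<1$ such that*
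$$
0\le b\le\theta\,a/\eta. \tag{2.8}
$$

The third lemma says that the Mandelstam integral is approximately a convolution in the variable
$$
Y(s,t)=\max\Big(0,\log\frac{t(s-4)}{s^2}\Big).
$$

**Lemma 3.** *Fix $s$, and write $\tau=\tau_s$ and $\sigma=\tau+Y(s,t)$. Let $r$ be given by (2.1), with*
$$
|A(t',\cdot)|_s\le B\tau^{-2}V(\log(t'/s)),\qquad V(y)=e^{-y/4}\ \text{ for }y<0 .
$$

*(a) If $V=W$ for $y\ge0$, then $|r|_{s,t}\lesssim B^2\beta(s)\tau^{-4}W(\tau_t-\tau)$. The corresponding bilinear bound also holds.*

*(b) If $V=(1+y/\tau)^{-4/3}$ for $y\ge0$, then $|r|_{s,t}\lesssim B^2\beta(s)\tau^{-1}a(\sigma,\tau)$.*

*(c) In case (b), suppose that $|A(t',s)-\beta(t')a(\tau_{t'},\tau)|\le\epsilon\,a(\tau_{t'},\tau)$ for $t'\ge s$, with $\epsilon\le1$. Then for $t\ge s$*
$$
\big|r(s,t)/\beta(s)-b(\sigma,\tau)\big|\le(2\epsilon+\epsilon^2)\,b(\sigma,\tau)+C_B\,\tau^{-2}a(\sigma,\tau).
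$$

*Part (c) and the bounds on $|r(\cdot,t)|_s$ use the hypotheses only for $\sqrt{t'}<\sqrt t-2$.*

## 3 Construction of the amplitude

### 3.1 Dispersion integrals

The quantities $e$, $A$ and $G-\frac1{3L}$ are linear in $(|h|^2,r)$. The estimates of this subsection therefore apply to differences as well.

**Single discontinuities.** The bracket in (2.3), and its derivative in $\log(s-4)$, are $O(\min(1,s/t')/t')$. Hence
$$
\big|e-\beta|h|^2\big|_s\lesssim\|r\|\,\beta(s)\tau_s^{-4}. \tag{3.1}
$$
We also have
$$
\Big|\ell(s,t')-\frac{2\Theta(t'-s)}{t'}\Big|\lesssim\frac{(1+d)e^{-d}}{t'},\qquad d=|\log(t'/s)|.
$$
By Lemma 1, the first integral in (2.4) therefore equals $\big(\int_{\langle t\rangle}^s+\int_{\langle u\rangle}^s\big)r(s,t')\,dt'/t'$ plus local remainders. Its norm in $t$ is
$$
\lesssim\|r\|\,\beta(s)\tau_s^{-4}W\big(\max(0,\tau_t-\tau_s)\big).
$$
The second integral vanishes for $s\le16$. Its two terms have norms $\lesssim\|r\|\tau_x^{-4}W(\tau_s-\tau_x)$, with $x=t,u$. Thus for $s,t>4$
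$$
\big|A(s,\cdot)-\beta(s)|h(s)|^2\big|_t\lesssim\|r\|\,\beta(s)\min(\tau_s,\tau_t)^{-4}\,W(|\tau_s-\tau_t|). \tag{3.2}
$$
If $4<t\le s$ or $-\frac{s-4}2\le t\le0$, then $\langle u\rangle\asymp s$, and the same estimates give
$$
A(s,t)=\beta|h|^2+\int_{\langle t\rangle}^s r(t',s)\frac{dt'}{t'}+\mathcal R[r(\cdot,s)](t)+O\big(\|r\|\beta(s)\tau_s^{-4}\big). \tag{3.3}
$$
For $t>4$ the error bound holds in the norm $|\cdot|_t$.

**Running coupling.** Define
$$
g(s)=\frac1{3L}-3\int_4^s\frac{e(s')\,ds'}{s'-s_0},\qquad k(s)=\int_0^1G\big(s,-\zeta(s-4)\big)\,d\zeta-g(s).
$$
From (2.2),
$$
G-g(s)=\sum_x\int e(s')\Big[\frac1{s'-x}-\frac{\Theta(s'-s)}{s'-s_0}\Big]ds'+\sum_{x\ne y}\iint\frac{r(s',t')}{s'-x}K(t',y)\,ds'dt'.
$$
We bound the norm in $s$ of each term at fixed $\zeta$, using Lemma 1. Let $d=\tau_s-\tau_x$, so that $1\le e^d\lesssim1/[\zeta(1-\zeta)]$.

A single integral equals $\int_{\langle x\rangle}^se\,ds'/s'$ plus local remainders. Its norm is $\lesssim(1+d)\tau_x^{-2}\big(\||h|^2\|_2+L^{-2}\|r\|\big)$.

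In a double integral, the $t'$ integration gives $-\int_4^{\langle y\rangle}r\,dt'/t'$ plus remainders at $y$ and $s_0$. This is $\lesssim\|r\|\beta(s')\tau_{s'}^{-4}W(\tau_s-\tau_{s'})$. The $s'$ integration then gives a norm $\lesssim\|r\|\tau_x^{-4}W(d)$.

Altogether
$$
|G-g|_s\lesssim\frac{\||h|^2\|_2+L^{-2}\|r\|}{\tau_s^2\sqrt{\zeta(1-\zeta)}},\qquad \|k\|_2\lesssim\||h|^2\|_2+L^{-2}\|r\|. \tag{3.4}
$$

### 3.2 Iteration and convergence

We take as unknowns $(n,k,r)$, with $n$ real and continuous, and with norm $\sup\tau_s|n|+\|k\|_2+\|r\|$. They form a Banach space. Set
$$
v(s)=3L+3\int_4^s\frac{\beta(s')+n(s')}{s'-s_0}\,ds',\qquad h=\frac1v+k. \tag{3.5}
$$
From $(h,r)$ compute $e$, $A$ and $G$. Let $r^*$ be the right side of (2.1), let $k^*$ be the angular average of $G-g$, and let
$$
n^*=\beta\big(|1+vk^*|^2-1\big)+v^2\big(e-\beta|h|^2\big). \tag{3.6}
$$
At a fixed point, $\beta+n=v^2e$. Then $1/v$ and $g$ have the same derivative and the same value at $s=4$. Hence $h=g+k$ is the angular average of $G$, and the 2PRR equations hold.

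Consider the ball of radius $R'$, and let $C'$ denote constants that depend on $R'$. On this ball
$$
|v-3\tau|_s\le C'\big(1+\log(\tau_s/L)\big)\le C'\tau_s/L .
$$
For large $L$, it follows that $\|h-\frac1{3\tau}\|_1\le C'/L$, and that $h$ has Lipschitz constant $C'/L$ in this norm.

By (3.2), $A$ satisfies the hypothesis of Lemma 3(a) with $B\le C+C'/L$, where $C$ is absolute. Differences of $A$ satisfy it with $B$ equal to $C'/L$ times the distance between the inputs. Lemma 3(a) and (3.4) now show that $r^*$ and $k^*$ have norms at most $C+C'/L$ and Lipschitz constants at most $C'/L$. By (3.1) the same is true of $n^*$. Here it matters that (3.6) contains the updated $k^*$.

For every sufficiently large $R'$ and $L\ge L_0(R')$, the map is therefore a contraction of the ball. Its fixed point lies in $\mathcal B_R$ for large $R$, and satisfies
$$
h=\frac1{3\tau_s}+O(\tau_s^{-1-\delta}),\qquad g(\infty)=0. \tag{3.7}
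$$

**Uniqueness.** Take any solution in $\mathcal B_R$. By (3.4), $\|k\|_2\le C_R$. Put $v=1/g$ and $n=v^2e-\beta$. As long as $\tau_s\le v\le6\tau_s$, eq. (3.6) gives $|n|\le C_R/\tau_s$. Then (3.5) gives $v=3\tau_s(1+O(C_R/L))$. For large $L$ these bounds persist for all $s$, by continuity. The solution thus lies in a ball whose radius depends only on $R$, and it coincides with the fixed point.

**Threshold.** The representation (2.2) has no bound-state poles. Near $s=4$, $h$ is analytic off the cut, and Lemma 1 gives $h=\frac1{3L}+O(L^{-2})$ there. By elastic unitarity, $1/h+i\pi\beta$ has no discontinuity. Being bounded, it is analytic at $s=4$. Hence ${\rm Im}f_0=c\sqrt{s-4}+O((s-4)^{3/2})$, which is the regular behavior required in [1].

## 4 Results for 2PRR amplitudes

From now on $(h,r)$ is the solution just constructed, and constants may depend on $R$ and $\delta$. We may assume $\theta<\delta<1$. Choose $0<\epsilon_0\le1$ such that
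$$
\gamma=\frac{(2+\epsilon_0)\,\theta}{\theta+\delta}<1 .
$$

### 4.1 Spectral densities

Write $a=a(\tau_s,\tau_t)$. We claim that for $4<t\le s$
$$
|A(s,\cdot)|_t\le3a,\qquad |A(s,t)-\beta(s)a|\le M\tau_t^{-\delta}a. \tag{4.1}
$$
The constant $M$ is fixed below, and $L$ is taken so large that $ML^{-\delta}\le\epsilon_0$.

The function $r(\cdot,s)$ involves $A(s',\cdot)$ only for $\sqrt{s'}<\sqrt s-2$. We can therefore prove (4.1) by induction on $\sqrt s$ in steps of $2$. For $s\le16$ there is nothing to assume.

Lemma 3(b,c) applies to $r(t',s)$. Its hypotheses follow from (4.1) for $s'\ge t'$, and from (3.2) for $s'<t'$. Write $\tau'=\tau_{t'}$. In this application
$$
\sigma=\max\big(\tau',\,\tau_s+2\log\beta(t')\big),\qquad \tau_s/\sigma\le1+2|\log\beta(t')| .
$$
Lemma 2 gives
$$
\beta(t')a(\sigma,\tau')\lesssim\beta(t')^{1/2}\tau'^{-2/3}\tau_s^{-4/3},\qquad
|\beta(t')b(\sigma,\tau')-b(\tau_s,\tau')|\lesssim\frac{a(\tau_s,\tau')}{t'\tau'}. \tag{4.2}
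$$
The second bound is for $t'\le s$. When $t'\le8$ it holds for each term separately. When $t'>8$ it holds because $1-\beta(t')$ and $\tau_s-\sigma$ are $O(1/t')$.

By Lemma 3(b) and Lemma 1, the term $\mathcal R[r(\cdot,s)]$ in (3.3) has norm $\lesssim a/\tau_t$. By Lemma 3(c), for $t'\le s$,
$$
|r(t',s)-b(\tau_s,\tau')|\le(2+\epsilon_0)M\tau'^{-\delta}b(\tau_s,\tau')+C\Big(\frac1{\tau'^2}+\frac1{t'\tau'}\Big)a(\tau_s,\tau'), \tag{4.3}
$$
with $C$ independent of $M$.

We integrate (4.3) over $\tau_t\le\tau'\le\tau_s$. The last term gives $O(a/\tau_t)$. For the first, (2.8) implies $-\partial_{\tau'}(\tau'^{-\delta}a)\ge(1+\delta/\theta)\tau'^{-\delta}b$, so
$$
\int_{\tau_t}^{\tau_s}\tau'^{-\delta}\,b(\tau_s,\tau')\,d\tau'\le\frac\theta{\theta+\delta}\,\tau_t^{-\delta}a .
$$

Now compare (3.3) with $a=\frac1{9\tau_s^2}+\int_{\tau_t}^{\tau_s}b\,d\tau'$. Eq. (3.7) gives $|h|^2-\frac1{9\tau_s^2}=O(\tau_t^{-\delta}a)$. Also $(1-\beta(s))\int b\,d\tau'\lesssim a/\tau_t$, since $1-\beta(s)\le4/s$. We obtain
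$$
|A(s,t)-\beta(s)a|\le(\gamma M+C_1)\,\tau_t^{-\delta}a,
$$
with $C_1$ independent of $M$. The choice $M=C_1/(1-\gamma)$ reproduces the second bound in (4.1).

Every $t$-dependent term of (3.3) has Hölder seminorm $\lesssim a/\tau_t$. Hence $|A(s,\cdot)|_t\le(2+C/L)a\le3a$, which completes the induction.

The same computation applies to $-\frac{s-4}2\le t\le0$. For $s\le16$, all terms of (3.3) carry the factor $\beta(s)$. So in both ranges of $t$
$$
A(s,t)=\beta(s)\,a(\tau_s,\tau_t)\,\big[1+O(\tau_t^{-\delta})\big]. \tag{4.4}
$$
This proves (1.6).

Lemma 3 can now be applied without restriction. With $\sigma=\tau_s+Y(s,t)$, it gives
$$
|r|_{s,t}\lesssim\beta(s)\tau_s^{-1}a(\sigma,\tau_s)\lesssim\beta(s)^{1/2}\tau_s^{-5/3}\tau_t^{-4/3}, \tag{4.5}
$$
$$
r(s,t)=\beta(s)\big[b(\sigma,\tau_s)+O\big(\tau_s^{-1-\delta}a(\sigma,\tau_s)\big)\big]\qquad(t\ge s). \tag{4.6}
$$

### 4.2 Analyticity in spin down to $J=0$

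By (4.5), the subtractions in (2.2) can be undone. Put
$$
e_\infty=\beta|h|^2-\int r(s,t')\ell(s,t')\,dt',\qquad E(x)=\int\frac{e_\infty(s')\,ds'}{s'-x},
$$
$$
F(x,y)=\iint\frac{r(s',t')\,ds'dt'}{(s'-x)(t'-y)} .
$$
The constant left over is $g(\infty)=0$, so
$$
G=E(s)+E(t)+E(u)+\sum_{x\ne y}F(x,y). \tag{4.7}
$$
The term $E(t)$ is the possible constant in the Regge limit. We show that it vanishes. Since $|e_\infty|_s\lesssim\beta^{1/2}\tau_s^{-2}$, Lemma 1 gives $E(x)=O(1/\tau_x)$ in the cut plane.

By partial fractions, $G-E(s)=\int A(t',s)\big[\frac1{t'-t}+\frac1{t'-u}\big]dt'$. Averaging over angles gives
$$
h=E+\tilde h,\qquad \tilde h(s)=\int A(t',s)\,\ell(s,t')\,dt' .
$$
Here $\tilde h$ is the Froissart–Gribov integral at $J=0$, and $\tilde S_0=1+2\pi i\beta\tilde h$. From (3.2), (4.1) and (4.4),
$$
|\tilde h|_s\lesssim\frac1{\tau_s},\qquad \tilde h=2\int_{\tau_s}^\infty a(\xi,\tau_s)\,d\xi+O(\tau_s^{-1-\delta})=\frac1{3\tau_s}+O(\tau_s^{-1-\delta}).
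$$

Eqs. (2.1) and (2.5) give $\int r(s,t')\ell\,dt'=\beta|\tilde h|^2$. Therefore ${\rm Im}E=\pi\beta(|h|^2-|\tilde h|^2)$, which can be written as
$$
{\rm Im}(E\,\overline\Sigma)=0,\qquad \Sigma=\tfrac12(S_0+\tilde S_0)=1+i\pi\beta(h+\tilde h).
$$

Since $\Sigma=1+O(1/L)$, its phase $\varphi$ satisfies $|\varphi|_s\lesssim\beta/\tau_s$ and $\varphi=\frac{2\pi}{3\tau_s}+O(\tau_s^{-1-\delta}+1/s)$. Introduce the Omnès function [12]
$$
\Omega(x)=\mathcal N\exp\Big[\frac1\pi\int\varphi(s')K(s',x)\,ds'\Big].
$$
By Lemma 1, $\log|\Omega(x)|+\frac23\log\tau_x$ is bounded in the cut plane and converges as $x\to-\infty$. We choose $\mathcal N>0$ so that the limit is zero.

The ratio $E/\Omega$ is real on the cut and bounded near $x=4$, so it is entire. It is $O(\tau_x^{-1/3})$ at infinity. By Liouville's theorem, $E\equiv0$.

Thus (4.7) is the unsubtracted representation, and evaluating it at the symmetric point gives (1.4). Also $e_\infty=0$, $h=\tilde h$ and $\varphi=\arg S_0$.

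### 4.3 Partial waves

**Positivity.** We show that $A(s,t)$ is nonzero and has phase $O(L^{-\delta})$ for all $s,t>4$. For $t\le s$ this is (4.4).

Let $t\ge s$. Since $e_\infty=0$, eq. (2.4) and the bounds of Section 3.1 give
$$
A(s,t)=\sum_{x=t,u}\int\frac{r(s,t')\,dt'}{t'-x}+O\big(\beta(s)\tau_t^{-4}\big).
$$
For both values of $x$ we have $\langle x\rangle\ge s$. Apply Lemma 1 with the first weight in (4.5), and then use (4.6).

Where $Y(s,t')>0$, we have $dt'/t'=dY$. The range of $t'\ge s$ with $Y=0$ meets the support of $r$ only if $s>16$, and it then has bounded logarithmic length. With $\sigma_x=\tau_s+Y(s,\langle x\rangle)$, we find
$$
\int\frac{r(s,t')\,dt'}{t'-x}=\beta(s)\Big[\int_{\sigma_x}^\infty b(\xi,\tau_s)\,d\xi+O\big(\tau_s^{-5/3-\delta}\sigma_x^{-1/3}\big)\Big].
$$
By Lemma 2, the integral of $b$ is positive and $\asymp\tau_s^{-5/3}\sigma_x^{-1/3}\gtrsim\tau_t^{-2}$. All errors are therefore of relative size $O(L^{-\delta})$, as claimed.

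For large $L$ it follows that ${\rm Re}\big[A(t_1,s)\overline{A(t_2,s)}\big]>0$ throughout (2.1). Hence $r>0$ above the Landau curve. The function $r(\cdot,s)$ vanishes identically exactly when $s\le16$. So (2.6) gives $|S_J|=1$ for $s\le16$ and $|S_J|<1$ for $s>16$, for every even $J$.

**Transparency.** By (3.2) and (3.7), $9\tau_s^2A(s',t)\to1$ when $s,s',t\to\infty$ at fixed ratios. Integrating (C.2) over $x_2$ gives
$$
4w\iint D^{-1/2}dx_1dx_2=2\log(1+w).
$$
Hence, at fixed $z=1+2t/(s-4)$,
$$
81\,\tau_s^4\,r(t,s)\to2\log\frac{z+1}{z-1}=4Q_0(z).
$$
The bounds of Lemma 3(a) justify dominated convergence, both here and in (2.6). This proves (1.3).

### 4.4 Regge limit and fixed-angle scattering

**Uniform formula.** Take physical kinematics with $|t|\le|u|$, so that $\tau_u=\tau_s+O(1)$. Apply Lemma 1 in both variables of $F(x,y)$, with the product weight in (4.5). This replaces $F$ by the logarithmic integral of $r$ over $s'>\langle x\rangle$, $t'>\langle y\rangle$.

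For $t'\ge s'$ we use (4.3), and for $t'<s'$ we use $|r|\lesssim\tau_{s'}^{-4}$. Integrating $b=-\partial_\eta a$ gives
$$
F(x,y)=\int_{\max(\tau_x,\tau_y)}^\infty\Big[a(\xi,\tau_x)-\frac1{9\xi^2}\Big]d\xi+O\big(\tau_x^{-2/3}\tau_y^{-1/3}\tau_t^{-\delta}\big).
$$
For all six pairs $(x,y)$ the error is $O(\tau_t^{-2/3-\delta}\tau_s^{-1/3})$. Within this error, the four terms with $x\ne t$ each equal $\frac1{6\tau_s}-\frac1{9\tau_s}=\frac1{18\tau_s}$. The two terms with $x=t$ each equal
$$
\frac1{6\tau_t}\Phi\Big(\frac{\tau_s}{\tau_t}\Big)-\frac1{9\tau_s}.
$$
The sum of the six is $\Phi(\tau_s/\tau_t)/(3\tau_t)\asymp\tau_t^{-2/3}\tau_s^{-1/3}$. This proves (1.5).

**Exact coefficient.** Define
$$
\mu_\Lambda(s')=\tau_\Lambda^{1/3}\int_\Lambda^\infty r(s',t')\frac{dt'}{t'},\qquad U_\Lambda(x)=\int\frac{\mu_\Lambda(s')\,ds'}{s'-x}.
$$
By (4.5) and Lemma 1, at fixed $t\le0$,
$$
\tau_s^{1/3}G(s,t)=2U_s(t)+o(1).
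$$
Also $|\mu_\Lambda|_{s'}\lesssim\beta^{1/2}\tau_{s'}^{-5/3}$, uniformly in $\Lambda$. By the Arzelà–Ascoli theorem, every sequence $\Lambda\to\infty$ has a subsequence along which $\mu_\Lambda\to\mu$ and $U_\Lambda\to U$, boundary values included. The limit satisfies $U=O(\tau_x^{-2/3})$ and ${\rm Im}\,U=\pi\mu$. It remains to identify $U$.

Fix $s>4$. Multiply (2.1) by $\ell(s,t)$ and integrate over $t>\Lambda$. By (2.5),
$$
\int_\Lambda^\infty r\,\ell\,dt=\beta\iint\chi\;A(t_1,s)\overline{A(t_2,s)}\;\ell(s,t_1)\ell(s,t_2)\,dt_1dt_2 . \tag{4.8}
$$
Here $\chi(t_1,t_2)\in[0,1]$ is the fraction of the integral (2.5) that comes from $t>\Lambda$. It equals $1$ if either $t_i\ge\Lambda$, and it is always $O(t_1t_2/\Lambda)$. Each measure $|A|\,\ell\,dt_i$ is $O((\log t_i)^{-4/3})\,d\log t_i$.

Let $l=\log\Lambda$. In the region where both $\log t_i>\sqrt l$, either $\chi$ is exponentially small in $l$ or one of the logarithms exceeds $l/3$. This region contributes $O(l^{-1/2})$. Where $\log t_2\le\sqrt l$, we may replace $\chi$ by $\Theta(t_1-\Lambda)$ with error $O(l^{-5/6})$, and likewise with $1\leftrightarrow2$. So the right side of (4.8) is
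$$
2\beta\,{\rm Re}\Big[\bar h\int_\Lambda^\infty A(t_1,s)\,\ell(s,t_1)\,dt_1\Big]+O(l^{-1/2}).
$$

At large $t_1$ we have $\ell\sim2/t_1$, and (3.3) gives
$$
A(t_1,s)=\int\frac{r(s',t_1)\,ds'}{s'-s}+O(\tau_{t_1}^{-2}).
$$
Multiplying (4.8) by $\tau_\Lambda^{1/3}$ and taking the limit, we find $\mu=2\beta\,{\rm Re}(\bar hU)$. This says that ${\rm Im}(U\overline{S_0})=0$.

As in Section 4.2, $U/\Omega$ is entire. It is bounded, hence constant. Letting $t\to-\infty$ in (1.5) and using (1.2) fixes the constant:
$$
2U=\frac{2\pi}{\sqrt3\,\Gamma(1/3)^3}\,\Omega .
$$
The limit does not depend on the subsequence. This proves (1.7) and completes the proof of Theorem 1. ∎

### 4.5 Coupling dependence

We now prove Theorem 2. Constants may depend on the solution and on $L$. The upper bound assumed in parts (b) and (c) is that, for some finite $B$,
$$
|A(s,\cdot)|_t\le B\,\tau_t^{-2/3}\tau_s^{-4/3},\qquad 4<t\le s. \tag{4.9}
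$$
Any uniform decay as $(\log s)^{-2}$ or faster would satisfy it.

(a) Section 3.1 does not use weak coupling. It gives $g=O(1/\tau)$, $k=O(\tau^{-2})$ and
$$
\frac{dg}{d\tau}=-3g^2+O(\tau^{-3}).
$$
The bounded function $j=\tau g$ thus obeys $\tau j'=j(1-3j)+O(1/\tau)$. Eventually it can cross any level other than $0$ and $1/3$ in one direction only. It therefore converges, and its limit is $0$ or $1/3$. The hypothesis excludes $0$.

It follows that $d(1/g)/d\tau=3+O(1/\tau)$, which yields (3.7). The fixed-angle law follows from (3.4). The proof of (1.3) is unchanged.

(b) In Section 4.1, replace the first bound in (4.1) by (4.9). Run the induction for the second bound only in the region $\tau_t\ge\tau_0$, where $M\tau_0^{-\delta}\le\epsilon_0$. The induction closes, because (4.3) is used only for $\tau'\ge\tau_t$. For $\tau_t<\tau_0$, the estimates (4.3) and (4.4) are merely upper bounds, and they follow from Lemma 3(b) and (3.3).

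This proves (1.6). In particular ${\rm Im}\,T\asymp(\log s)^{-4/3}$ at any sufficiently large fixed $-t$. If $|S_J|\le1$, then ${\rm Im}f_J\ge0$, so ${\rm Im}\,T(s,0)\ge|{\rm Im}\,T(s,t)|$. The lower bound therefore extends to $t=0$.

(c) Given (b), Sections 4.2 and 4.4 use weak coupling only to ensure that $\Sigma$ has no zeros and that its phase returns to zero at infinity. This is now a hypothesis. ∎

## 5 Conclusions and future directions

At weak coupling the 2PRR equations define a crossing-symmetric amplitude that is unitary at all energies and spins, with particle production in every partial wave. The subtraction constant turns out not to be an independent input. The amplitudes form a one-parameter family of nonzero solutions of the *unsubtracted* equations with no source, and (1.4) recovers $c_0$ from the double spectral density.

Several questions remain open.

- **Range of couplings.** Explicit constants in Lemmas 1–3 would give a value of $c_*$. Reaching $c_0\sim40\pi$ will probably require a validated numerical solution at low energies, matched to the bounds above.
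- **Numerical test.** Eqs. (1.5) and (1.6) could serve as the high-energy ansatz in the solver of [1], with (1.4) and (1.7) as independent checks.
- **Sign of the double spectral density.** It is positive at weak coupling, whereas [1] reports sign changes at $c_0=40\pi$. We do not know at which coupling positivity first fails.
- **Multi-particle data.** We have set these data to zero throughout. It would be useful to know which inputs preserve the exponent $1/3$, and whether the Aks screening of [1] can be established by the same method.

## A Dispersion integrals: proof of Lemma 1

Put $t'-4=e^{\lambda'}$ and $x-4=e^{\lambda+i\alpha}$. Then
$$
\frac{dt'}{t'-x}-\Theta(\lambda'-\lambda)\,d\lambda'=\Big[\frac1{1-e^{\lambda-\lambda'+i\alpha}}-\Theta(\lambda'-\lambda)\Big]d\lambda' .
$$
For $|\lambda-\lambda'|>1$, the bracket and its $\lambda$-derivative are $O(e^{-|\lambda-\lambda'|})$, which is $O(e^{-|\tau_x-\tau_{t'}|})$. This decay beats the growth of $\omega$, and $\beta^{1/2}d\lambda'$ is integrable at threshold.

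Near $\lambda'=\lambda$, the bracket is a Cauchy kernel plus a smooth function and a step. The Plemelj–Privalov theorem [13] states that the Cauchy transform of a compactly supported $C^{1/4}$ function is bounded and $C^{1/4}$ up to the cut, with norm controlled by that of the function. Applied after a smooth cutoff, it bounds this part by $C\omega(\tau_x)$.

Replacing $\Theta(\lambda'-\lambda)/(t'-4)$ by $\Theta(t'-\langle x\rangle)/t'$ changes the kernel by $O(e^{-|\tau_x-\tau_{t'}|}/(t'-4))$. This contributes $O(\omega(\tau_x))$, and on the cut the contribution is Lipschitz in $\lambda$ with the same bound.

For $x\le0$ the kernel of $\mathcal R$ is $O(e^{-|\tau_x-\tau_{t'}|}/t')$. So is its derivative $\langle x\rangle\partial_x$, apart from a boundary term of size $|f(\langle x\rangle)|$. ∎

## B The scaling function: proof of Lemma 2

We use standard facts on Bessel functions from [14].

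**Riccati equation.** Let $\psi(x)=\sqrt x\,e^xK_{1/6}(x)$ and $\Psi=x\psi'/\psi$. Bessel's equation gives $\psi''-2\psi'+\frac2{9x^2}\psi=0$, so
$$
x\Psi'=\Psi-\Psi^2+2x\Psi-\tfrac29. \tag{B.1}
$$
The function $K_{1/6}$ has no zeros in $|\arg x|<\pi$ [14, §15.7]. Uniformly in this sector, $\Psi\to1/3$ at the origin and $\Psi\sim1/(9x)$ at infinity.

On the cut, $K_\nu(\lambda e^{i\pi})=e^{-i\pi\nu}K_\nu(\lambda)-i\pi I_\nu(\lambda)$. For $\nu=1/6$ its squared modulus is $N(\lambda)>0$, because $K_{1/6}=\pi(I_{-1/6}-I_{1/6})$. The Wronskian $K_\nu I_\nu'-K_\nu'I_\nu=1/\lambda$ gives ${\rm Im}\,\Psi(-\lambda+i0)=-\pi\sqrt3/(2N)$. By Cauchy's formula,
$$
\Psi(x)=\frac{\sqrt3}2\int_0^\infty\frac{d\lambda}{N(\lambda)(\lambda+x)} .
$$
Consequently $\phi=-\Phi'/6$ satisfies
$$
\phi(X)=\frac{\sqrt3}2\int_0^\infty\frac{e^{-2\lambda(X-1)}}{N(\lambda)}\,d\lambda,\qquad \int_1^\infty e^{-2x(X-1)}\phi(X)\,dX=\tfrac12\Psi(x).
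$$
The limits $x\to0$ and $x\to\infty$ give $\Phi(1)=1$ and $\phi(1)=1/9$.

The same Laplace transform of $2\phi+X\phi'$ is $\frac12(\Psi+2x\Psi-\frac29-x\Psi')$. By (B.1) this equals $2(\Psi/2)^2$. Hence
$$
2\phi+X\phi'=2\int_1^X\phi(X')\,\phi(X+1-X')\,dX' .
$$
Since $a=\eta^{-2}\phi$ and $b=\eta^{-3}(2\phi+X\phi')$ with $X=\xi/\eta$, this is (2.7). It also shows that $b\ge0$.

**Asymptotics.** As $\lambda\to0$, $1/N\sim4(\lambda/2)^{1/3}/\Gamma(1/6)^2$. Watson's lemma and $\Gamma(1/6)^2=2^{-2/3}(3/\pi)\Gamma(1/3)^4$ give the last relation in (1.2), together with the corresponding asymptotics of all derivatives. The stated bounds on $a$, $\partial_\xi a$ and $\partial_\xi b$ follow. So does the limit $\eta b/a=2+X\phi'/\phi\to2/3$.

**The bound $\theta<1$.** The product formula
$$
I_{1/6}(\lambda)I_{-1/6}(\lambda)=\frac2\pi\int_0^{\pi/2}I_0(2\lambda\cos\vartheta)\cos\frac\vartheta3\,d\vartheta
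$$
and the inequality $I_1<I_0$ show that $e^{-2\lambda}I_{1/6}I_{-1/6}$ has negative derivative. The same holds for $e^{-2\lambda}K_{1/6}^2$. Thus $m(\lambda)=e^{2\lambda}/N(\lambda)$ has positive derivative, and
$$
X\phi(X)=\frac{\sqrt3}2\int_0^\infty e^{-2\lambda}\,m(\lambda/X)\,d\lambda
$$
has negative derivative. Therefore $2+X\phi'/\phi<1$ for every $X\ge1$. This function is continuous and tends to $2/3$, so its supremum $\theta$ is less than $1$. ∎

## C The Mandelstam kernel: proof of Lemma 3

Write $q=s-4$ and $y_i=\log(t_i/s)$. By symmetry we take $x_2\le x_1$, so that $x_2<1/4$. With $p=(1+w)x_2$, the condition $D>0$ means $x_1<x_-$, and then
$$
D=(x_--x_1)(x_+-x_1),\qquad x_\pm=\big(\sqrt{1-x_2+p}\pm\sqrt p\big)^2 .
$$
We have $x_-\asymp1/(1+p)$ and $x_+-x_-\asymp\sqrt{p(1+p)}$. Setting $x_1=\zeta x_-$ gives $D\gtrsim(1-\zeta)\sqrt{p/(1+p)}$, and so
$$
\frac{w\,dx_1dx_2}{D^{3/4}}\lesssim\frac w{1+w}\Big(\frac p{1+p}\Big)^{5/8}\frac{dp}p\,\frac{d\zeta}{(1-\zeta)^{3/4}}. \tag{C.1}
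$$
For every $x_2<1$, direct integration gives
$$
\int_0^{x_-}\frac{dx_1}{\sqrt D}=\frac12\log\frac{1+q/t_2}{1+q/t}. \tag{C.2}
$$

**Hölder continuity.** At fixed $t_1,t_2$, change $\log q$ or $\log(t-4)$ by $\varepsilon\le2$. Then $|D'-D|\lesssim\varepsilon$ wherever $D$ or $D'$ is positive, and
$$
|D_+'^{-1/2}-D_+^{-1/2}|\le|D'-D|^{1/4}\big(D_+^{-3/4}+D_+'^{-3/4}\big).
$$
Here the powers are set to zero at nonpositive arguments. Since also $D\le1$, the norm $|r|_{s,t}$ is bounded by the supremum, over the two windows, of
$$
CB^2\beta\,\tau^{-4}\iint\frac{w\,dx_1dx_2}{D^{3/4}}\,V(y_1)V(y_2). \tag{C.3}
$$
No regularity of $A$ in its first argument is needed.

**The case $t\le s$.** On the support $s\ge16$, so $w\asymp t/s$ and $p\lesssim1$. Both $y_i$ are negative, and $V(y_1)V(y_2)\asymp(s/t)^{1/2}(\zeta p)^{-1/4}$. By (C.1), the integral in (C.3) is $\lesssim(t/s)^{1/2}$. This proves (a) and (b) in this case.

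**The case $t\ge s$.** On the support $tq/s^2\ge\max(16,q)/s\ge4/5$. Also $p\asymp t_2/q$ and $t_2+q\asymp t_2+s$. Hence
$$
y_1=Y-\max(y_2,0)+\log\zeta+O(1),\qquad y_2\le Y/2+O(1),
$$
and the measure (C.1) is bounded by
$$
C\,e^{\frac58\min(y_2,0)}\,dy_2\,\frac{d\zeta}{(1-\zeta)^{3/4}}. \tag{C.4}
$$
Both choices of $V$ obey $V(y+d)\lesssim e^{|d|/2}V(y)$. The integrals over $\zeta$ and over $y_2<0$ therefore converge, and the integral in (C.3) is
$$
\lesssim V(Y)+\int_0^{Y/2}V(y)V(Y-y)\,dy .
$$
In case (a) this is $\lesssim W(Y)\lesssim W(\tau_t-\tau)$. In case (b) it is $\lesssim\tau V(Y)\asymp\tau^3a(\sigma,\tau)$. This proves (a) and (b). The bilinear bound follows by treating $x_2\le x_1$ and $x_1\le x_2$ separately.

**The leading term.** Let $\alpha(y)=a(\tau+y,\tau)$. We call a term negligible if it is $O(\tau^{-2}\alpha(Y))$. Outside the support $Y=O(1)$, so $b(\sigma,\tau)$ is negligible and (c) is immediate.

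On the support, (C.4) shows that the region $y_2<0$ is negligible. So is the replacement of $\beta(t_i)$ by $1$, since $1-\beta(t_i)\le e^{-y_i}$. Up to negligible terms, $r/\beta(s)$ therefore differs by at most $(2\epsilon+\epsilon^2)I$ from
$$
I=8w\iint_{s\le t_2\le t_1}\frac{dx_1dx_2}{\sqrt D}\,\alpha(y_1)\,\alpha(y_2).
$$
We evaluate $I$ in four steps, each with negligible error.

1. Restrict to $y_2\le Y/2-C$, with $C$ large. This removes a band of bounded width, which contributes $O(\alpha(Y/2)^2)$.
2. Replace $\alpha(y_1)$ by $\alpha(Y-y_2)$. By Lemma 2 the difference is $\lesssim\tau^{-1}(1+|\log\zeta|)^3\alpha(Y)$, while $\int_0^\infty\alpha=1/(6\tau)$.
3. Drop the condition $t_1\ge t_2$. This adds the range $\zeta\lesssim e^{2y_2-Y}$, whose measure is integrable over $y_2\le Y/2$.
4. Integrate over $x_1$ using (C.2). Since $w\,dx_2=(t_2/q)\,dy_2$, the measure becomes $4\big[1+O(e^{-y_2}+e^{y_2-Y})\big]dy_2$.

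The result is
$$
I=4\int_0^{Y/2}\alpha(y)\alpha(Y-y)\,dy+O\big(\tau^{-2}\alpha(Y)\big).
$$
By (2.7) the first term equals $b(\sigma,\tau)$. This proves (c). ∎
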